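\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{T1}{Theorem 1}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\title{A short computation of the second cohomology of simple $SL_3$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small {\bf Abstract.} We give a short proof, in every positive characteristic, of Stewart's determination of $H^2(SL_3,V)$ for simple modules $V$. It uses no earlier calculation of extensions between simple modules or of the cohomology of Frobenius kernels. The answer comes from a single recursion, which is read off from the defining relations of a two-generator algebra and of its three-dimensional modules. For $p=2$ and for $p=3$, one entry of the original list has to be removed.}

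\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $G$ is the algebraic group $SL_3$ over $K$. We write weights as pairs $(a,b)$ of coordinates with respect to the fundamental weights. For $a,b\geq0$, the simple module of highest weight $(a,b)$ is $L(a,b)$, and its dual is $L(b,a)$. The $d$th Frobenius twist of a module $V$ is $V^{[d]}$; we always allow $d=0$.

Stewart \cite{Ste12} determined the groups $H^2(G,L(a,b))$, following McNinch's work on small modules \cite{McN02} and his own on $SL_2$ \cite{Ste10}. To state the result, let $\mathcal S$ be the set of Frobenius twists of
\[L(p-2,1)\otimes L(0,1)^{[1]},\qquad L(1,p-2)\otimes L(1,0)^{[1]}\]
and, if $p\geq3$, of $L(p-2,p-2)$. We shall see that these are the simple modules with non-zero first cohomology.

\begin{T1}
Let $V$ be a simple $G$-module. Then $H^2(G,V)\cong K$ if $V$ or $V^*$ is a Frobenius twist of one of the following modules, where $S\in\mathcal S$:
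\[\begin{array}{rll}
\mathrm{(i)}&L(1,1)^{[1]},&\\[2pt]
\mathrm{(ii)}&L(p-3,0)\otimes L(0,1)^{[1]},&p\geq3,\\[2pt]
\mathrm{(iii)}&L(p-2,1)\otimes L(p-3,p-2)^{[1]},&p\geq5,\\[2pt]
\mathrm{(iv)}&L(p-2,1)\otimes L(2,p-3)^{[1]}\otimes L(1,0)^{[2]},\quad&p\geq3,\\[2pt]
\mathrm{(v)}&L(p-2,1)\otimes L(p-2,2)^{[1]}\otimes L(0,1)^{[2]},&p\geq3,\\[2pt]
\mathrm{(vi)}&L(p-2,1)\otimes L(0,1)^{[1]}\otimes S^{[2]},&\\[2pt]
\mathrm{(vii)}&L(p-2,p-2)\otimes S^{[1]},&p\geq3,\\[2pt]
\mathrm{(viii)}&L(0,1)\otimes L(1,0)^{[2]},&p=2.
\end{array}\]
Otherwise $H^2(G,V)=0$.
\end{T1}

For $p\geq5$ this is exactly \cite[Theorem 1]{Ste12}. For each of $p=2$ and $p=3$ the list given there has one further entry, whose second cohomology is in fact zero; see Remark \ref{correction}.

The proof in \cite{Ste12} applies the Lyndon--Hochschild--Serre spectral sequence to the Frobenius kernel $G_1\triangleleft G$. Its inputs are Yehia's calculation of the extensions between simple modules, both for $G_1$ and for $G$ \cite{Yeh82}, and the second $G_1$-cohomology of induced modules, due to Bendel, Nakano and Pillen for odd $p$ \cite{BNP07} and to Wright for $p=2$ \cite{Wri11}. The differentials are then examined separately for $p=2$, $p=3$ and $p>3$.

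We need none of these inputs, and the group $G_1$ does not appear. Our one calculation (Lemma \ref{relations}) decides which of the obvious relations are redundant, for the restricted enveloping algebra of the strictly lower triangular matrices and for its module $L(0,1)$. The weights of the remaining relations give a recursion (Proposition \ref{rec}) that removes one $p$-adic digit of the highest weight. The recursion is proved for all primes at once, and it also produces the first extension groups that it needs. Theorem 1 follows by applying it in three cases.

Removing a digit by a spectral sequence is the strategy of \cite{McN02,Ste10,Ste12}. Passing to a Borel subgroup and to the Frobenius kernel of its unipotent radical is the method of \cite{AJ84,Jan91}, also used in \cite{BNP07,Wri11}. The description of low-degree homology by generators and relations is classical; see \cite[Chapter 1]{PP05}. Our recursion is a low-degree analogue of Parker's formulae for $SL_2$ \cite{Par07}, from which Rizkallah \cite{Riz14} recovered the theorem of \cite{Ste10} much as we deduce Theorem 1.

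\section{Proof of Theorem 1}

Our conventions are those of \cite{Jan03}. The simple roots are $\alpha=(2,-1)$ and $\beta=(-1,2)$, and $B=TU$ is the Borel subgroup belonging to the negative roots. A subscript $1$ on a group denotes its first Frobenius kernel. Put $(a,b)^*=(b,a)$ and $X_1=\{(a,b):0\leq a,b<p\}$. For dominant $\lambda$ we have the induced module $H^0(\lambda)=\mathrm{Ind}_B^G\lambda$, with socle $L(\lambda)$, and the Weyl module $V(\lambda)=H^0(\lambda^*)^*$, with head $L(\lambda)$. By Steinberg's theorem \cite[II.3.17]{Jan03}, each simple module is uniquely of the form $L(\mu)\otimes M^{[1]}$ with $\mu\in X_1$ and $M$ simple.

We use three general facts.
\begin{enumerate}
\item[(F1)] For finite-dimensional $G$-modules $N,N'$, the group $\Ext^i_B(N,\lambda\otimes N')$ is isomorphic to $\Ext^i_G(N,H^0(\lambda)\otimes N')$ if $\lambda$ is dominant, and is zero if $\lambda$ has a coordinate equal to $-1$ \cite[I.4.5, I.4.8, II.4.5, II.5.4(a)]{Jan03}.
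\item[(F2)] $\Ext^i_G(V(\lambda),H^0(\mu))=0$ for $i>0$ and all dominant $\lambda,\mu$ \cite[II.4.13]{Jan03}.
\item[(F3)] Call $a-b \bmod 3$ the \emph{class} of $(a,b)$. Roots have class zero, so every module for $B$ or $G$ is the direct sum of three submodules according to the classes of its weights. In particular a simple module has a class, and all $\Ext$ groups between modules of different classes vanish.
\end{enumerate}

We first recall the well-known structure of $H^0(\mu)$ for $\mu\in X_1$. For $\mu=(a,b)$ put $\bar\mu=(p-2-b,p-2-a)$. This involution exchanges the sets
\[C_0=\{(a,b)\in X_1:a+b<p-2\},\qquad C_1=\{(a,b)\in X_1:a,b\leq p-2<a+b\}.\]
A weight with a zero coordinate never lies in $C_1$.

\begin{lemma}\label{induced}
Let $\mu\in X_1$. If $\mu\notin C_1$ then $L(\mu)=H^0(\mu)=V(\mu)$. If $\mu\in C_1$ there is an exact sequence
\[0\to L(\mu)\to H^0(\mu)\to H^0(\bar\mu)\to0.\]
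In either case $H^i(G,L(\mu))=0$ for $i\geq2$.
\end{lemma}
\begin{proof}
By Jantzen's sum formula \cite[II.8.19]{Jan03}, the radical of $V(\mu)$ is the first term of a filtration $V^1\supseteq V^2\supseteq\cdots$ with
\[\sum_{i>0}\mathrm{ch}\,V^i=\sum_{\delta>0}\ \sum_{0<mp<c_\delta}\nu_p(mp)\,\chi\bigl(\mu-(c_\delta-mp)\delta\bigr).\]
Here $\chi$ is the Weyl character, $\nu_p$ is the $p$-adic valuation and, for $\mu=(a,b)$, the positive roots $\delta=\alpha,\beta,\alpha+\beta$ have $c_\delta=a+1,\ b+1,\ a+b+2$. The sum is empty if $a+b\leq p-2$. Otherwise it equals $\chi(\bar\mu)$, which is zero if $a$ or $b$ is $p-1$. This settles the case $\mu\notin C_1$. For $\mu\in C_1$ it follows that $\chi(\bar\mu)=\mathrm{ch}\,L(\bar\mu)$, so $V^1\cong L(\bar\mu)$. Comparing characters gives $H^0(\mu)/L(\mu)\cong L(\bar\mu)=H^0(\bar\mu)$. The last assertion follows from (F2).
\end{proof}

Let $A$ be the restricted enveloping algebra of $\mathrm{Lie}(U)$, so that $A$-modules are the same as $U_1$-modules \cite[I.8.6, I.9.6]{Jan03}. Let $\Gamma_j(\omega)$ be the list of weights, with multiplicity, of the $T$-module
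\[\Tor_j^A(K,V(\omega))\cong\Ext^j_{U_1}(V(\omega),K)^*.\]

\begin{lemma}\label{relations}
We have $\Gamma_0(\omega)=\{\omega\}$ for $\omega=(0,0)$ and $(0,1)$, and
\begin{align*}
\Gamma_1(0,0)&=\{(-2,1),\ (1,-2)\},\\
\Gamma_2(0,0)&=\begin{cases}\{-p\alpha,\ -p\beta,\ (-p,-p),\ (-3,0),\ (0,-3)\}&\text{if }p\geq3,\\
\{-p\alpha,\ -p\beta,\ (-p,-p)\}&\text{if }p=2,\end{cases}\\
\Gamma_1(0,1)&=\begin{cases}\{(-2,2),\ (2,-3)\}&\text{if }p\geq3,\\
\{(-2,2),\ (0,-2)\}&\text{if }p=2.\end{cases}
\end{align*}
The lists for $\omega=(1,0)$ are obtained by exchanging coordinates.
\end{lemma}
\begin{proof}
Let $F$ be the free algebra on generators $x,y$ of weights $-\alpha,-\beta$, and put $z=xy-yx$. Then $A=F/I$, where $I$ is the ideal generated by
\[x^p,\quad y^p,\quad z^p,\quad [x,z]=x^2y-2xyx+yx^2,\quad [z,y]=xy^2-2yxy+y^2x.\]
Write $F_+$ and $A_+$ for the augmentation ideals. For a homogeneous left ideal $J\subseteq A_+$ we have the usual identifications
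\[\Tor_1^A(K,A/J)=J/A_+J,\qquad \Tor_2^A(K,K)=I/(F_+I+IF_+).\]
(The second comes from the exact sequence $0\to I/IF_+\to F_+/IF_+\to A\to K\to0$, in which $F_+/IF_+$ is $A$-free on $x,y$.) By the graded Nakayama lemma, irredundant homogeneous generators of $J$ and $I$ give bases of these spaces. Taking $J=A_+$ gives $\Gamma_1(0,0)$.

The relation $z^p$ cannot be omitted: the operators $x=d/dt$ and $y=t$ on $K[t]/(t^p)$ satisfy the other four relations and have $z=1$. Those four have bidegrees $(p,0)$, $(0,p)$, $(2,1)$, $(1,2)$ in $x,y$. For $p\geq3$ these bidegrees are pairwise incomparable and lie below $(p,p)$, so no relation can be omitted. For $p=2$ the last two relations follow from $x^2=y^2=0$, leaving the irredundant set $x^2,y^2,z^2$. This gives $\Gamma_2(0,0)$.

The module $V(0,1)$ has basis $v,\,yv,\,xyv$, where $v$ has weight $(0,1)$, and every word other than $1,y,xy$ kills $v$. Hence $V(0,1)=Av$, which gives $\Gamma_0(0,1)$, and the annihilator $J$ of $v$ is generated as a left ideal by $x,\ y^2,\ x^2y,\ yxy$. The last two relations of $A$ show that
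\[x^2y\in Ax,\qquad 2yxy\in Ax+Ay^2.\]
So for $p\geq3$ an irredundant generating set is $x,y^2$. For $p=2$ it is $x,yxy$: the part of $Ax$ of bidegree $(1,2)$ is spanned by $y^2x=0$, whereas $yxy=yz\neq0$ by the Poincar\'e--Birkhoff--Witt theorem. Adding the weight of $v$ to the weights of these generators gives $\Gamma_1(0,1)$. The case $\omega=(1,0)$ is symmetric.
\end{proof}

Each $\gamma\in\Gamma_j(\omega)$ can be written uniquely as $\gamma=\mu-p\eta^*$ with $\mu\in X_1$. We discard $\gamma$ if $\eta$ has a coordinate $-1$. This happens for $-p\alpha$ and $-p\beta$ in $\Gamma_2(0,0)$ and, when $p=2$, for $(-2,2)\in\Gamma_1(0,1)$ and $(2,-2)\in\Gamma_1(1,0)$. Up to exchanging coordinates, the remaining weights give rows (a)--(g) of Table \ref{rules}. The last two rows will come from the exact sequence of Lemma \ref{induced}.

\begin{table}[ht]
\[\begin{array}{|c|c|c|c|c||c|c|}\hline
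&\omega&j&\mu&\eta&\gamma&p\\\hline
\text{(a)}&(0,0)\text{ or }(0,1)&0&\omega&(0,0)&\omega&\text{any}\\
\text{(b)}&(0,0)&1&(p-2,1)&(0,1)&(-2,1)&\text{any}\\
\text{(c)}&(0,0)&2&(0,0)&(1,1)&(-p,-p)&\text{any}\\
\text{(d)}&(0,0)&2&(p-3,0)&(0,1)&(-3,0)&\geq3\\
\text{(e)}&(0,1)&1&(2,p-3)&(1,0)&(2,-3)&\geq3\\
\text{(f)}&(0,1)&1&(p-2,2)&(0,1)&(-2,2)&\geq3\\
\text{(g)}&(0,1)&1&(0,0)&(1,0)&(0,-2)&2\\\hline
\text{(h)}&(0,0)&1&(p-2,p-2)&(0,0)&&\geq3\\
\text{(k)}&(0,1)&1&(p-3,p-2)&(0,0)&&\geq5\\\hline
\end{array}\]
\caption{The steps of the recursion}\label{rules}
\end{table}

Let $\mathcal R$ be the set consisting of the quadruples $(\omega,j,\mu,\eta)$ in the table, for the given $p$, and their duals $(\omega^*,j,\mu^*,\eta^*)$. Let $\mathcal R_0$ be the subset coming from rows (a)--(g). Thus $\mathcal R\setminus\mathcal R_0$ consists of the quadruples $(\omega,1,\bar\omega,0)$ with $\omega\in\Omega\cap C_0$, where $\Omega=\{(0,0),(1,0),(0,1)\}$. Two properties can be read from the table.
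\begin{enumerate}
\item[(P1)] A member of $\mathcal R$ is determined by $\omega$, $\mu$ and the class of $\eta$, with one exception: rows (a) and (c) when $\omega=\mu=0$.
\item[(P2)] For a member of $\mathcal R_0$, if $\mu\in C_0$ then $j$ is even, and if $\mu\in C_1$ then $j=1$.
\end{enumerate}
For (P2), note that the coordinates of $\mu$ add up to at least $p-2$ when $j=1$, and that one of them is zero when $j$ is even.

\begin{prop}\label{rec}
Suppose that $\omega\in\Omega$ and $n\leq1$, or that $\omega=0$ and $n=2$. For every $\mu\in X_1$ and every simple $G$-module $M$,
\begin{equation}\label{recL}
\Ext^n_G(V(\omega),L(\mu)\otimes M^{[1]})\cong\bigoplus_{(j,\eta):\ (\omega,j,\mu,\eta)\in\mathcal R}\Ext_G^{n-j}(V(\eta),M),
\end{equation}
where $\Ext$ groups of negative degree are zero. At most one summand is non-zero.
\end{prop}
\begin{proof}
By Lemma \ref{induced} applied to $L(1,1)$,
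\begin{equation}\label{adjoint}
\Hom_G(V(1,1),M)\neq0\quad\Longrightarrow\quad H^2(G,M)=H^3(G,M)=0.
\end{equation}
Together with (F3) and (P1), this shows that at most one summand is non-zero.

Next we prove the corresponding formula for induced modules:
\begin{equation}\label{recH}
\Ext^n_G(V(\omega),H^0(\mu)\otimes M^{[1]})\cong\bigoplus_{(j,\eta):\ (\omega,j,\mu,\eta)\in\mathcal R_0}\Ext_G^{n-j}(V(\eta),M).
\end{equation}
By (F1) the left side is $\Ext^n_B(V(\omega),\mu\otimes M^{[1]})$. The Lyndon--Hochschild--Serre spectral sequence for $B_1\triangleleft B$ \cite[I.6.6]{Jan03} converges to this group and has
\[E_2^{ij}=H^i(B,N_j\otimes M),\qquad\text{where}\quad N_j^{[1]}=\Ext^j_{B_1}(V(\omega),\mu).\]
As $T_1$ is diagonalisable, $N_j^{[1]}=(\Ext^j_{U_1}(V(\omega),K)\otimes\mu)^{T_1}$. So the composition factors of the $B$-module $N_j$ are the characters $\eta^*$ with $\mu-p\eta^*\in\Gamma_j(\omega)$.

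Let $j\leq n$. By (F1), $H^i(B,\eta^*\otimes M)$ vanishes for all $i$ if the weight was discarded, and otherwise equals $\Ext^i_G(V(\eta),M)$. The latter also vanishes for all $i$ unless $\eta$ has the class of $M$. By (P1), at most one composition factor of $N_j$ survives these two tests. Therefore $E_2^{ij}\cong\Ext^i_G(V(\eta),M)$ if there is a surviving factor $\eta^*$, and $E_2^{ij}=0$ if there is none.

If at most one of the rows $j\leq n$ of the spectral sequence is non-zero, (\ref{recH}) follows at once. By (P1), the only other possibility is that $\omega=\mu=0$, $n=2$ and the non-zero rows among these are $j=0,2$. The only differential that can then affect total degree $2$ is
\[d_3:E_3^{02}=\Hom_G(V(1,1),M)\longrightarrow E_3^{30}=H^3(G,M),\]
and it is zero by (\ref{adjoint}). This proves (\ref{recH}).

If $\mu\notin C_1$, then (\ref{recL}) is the same statement as (\ref{recH}). So let $\mu\in C_1$, and consider for $m\leq n$ the maps
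\[\phi_m:\Ext^m_G(V(\omega),H^0(\mu)\otimes M^{[1]})\to\Ext^m_G(V(\omega),H^0(\bar\mu)\otimes M^{[1]})\]
given by Lemma \ref{induced}. Suppose that source and target are both non-zero. Applying (\ref{recH}) and (P2) to the source gives $\Ext_G^{m-1}(V(\eta),M)\neq0$ with $\eta=(1,0)$ or $(0,1)$, so $M$ has the class of $\eta$. By (P2) and (F3), the target must then come from row (d) or its dual. This forces $m=2$ and $M=L(\eta)=H^0(\eta)$, contradicting (F2).

Hence each $\phi_m$ is zero, and the long exact sequence identifies the left side of (\ref{recL}) with
\[\Ext^n_G(V(\omega),H^0(\mu)\otimes M^{[1]})\ \oplus\ \Ext^{n-1}_G(V(\omega),H^0(\bar\mu)\otimes M^{[1]}).\]
Apply (\ref{recH}) to both terms. The first gives the sum over $\mathcal R_0$. In the second, $n-1\leq1$ and $\bar\mu\in C_0$, so only $j=0$ can contribute. This term is therefore $H^{n-1}(G,M)$ if $\bar\mu=\omega$, and zero otherwise, which is the sum over $\mathcal R\setminus\mathcal R_0$.
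\end{proof}

\begin{proof}[Proof of Theorem 1]
By (F2), $\Ext_G^n(V(\omega),K)=0$ for $n>0$. If $V=L(\mu)\otimes M^{[1]}$ is simple and non-trivial, the highest weight of $M$ has smaller coordinate sum than that of $V$, and we use induction on this sum. Each summand in (\ref{recL}) is zero, or a group $\Hom_G(V(\eta),M)$, or again a group to which Proposition \ref{rec} applies. So all these groups have dimension at most one. We now read off when they are non-zero, using each row only for the primes shown in Table \ref{rules}.

\emph{The case $\omega=0$, $n=1$.} Row (b), its dual and row (h) give the modules whose twists make up $\mathcal S$. Row (a) gives the modules $M^{[1]}$ with $H^1(G,M)\neq0$. Hence $H^1(G,V)\neq0$ if and only if $V\in\mathcal S$.

\emph{The case $\omega=(0,1)$, $n=1$.} Rows (k), (e), (f), (a) and (g), in that order, show that $\Ext^1_G(V(0,1),V)\neq0$ if and only if $V$ is one of
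\begin{equation}\label{list}
\begin{array}{ll}
L(p-3,p-2),&p\geq5,\\[2pt]
L(2,p-3)\otimes L(1,0)^{[1]},\quad&p\geq3,\\[2pt]
L(p-2,2)\otimes L(0,1)^{[1]},&p\geq3,\\[2pt]
L(0,1)\otimes S^{[1]},&S\in\mathcal S,\\[2pt]
L(1,0)^{[1]},&p=2.
\end{array}
\end{equation}

\emph{The case $\omega=0$, $n=2$.} Rows (c), (d) and (h) give the modules (i), (ii) and (vii) of the theorem. Row (b) gives $L(p-2,1)\otimes M^{[1]}$ with $M$ in (\ref{list}), and these are (iii)--(vi) and (viii). The dual rows give the dual modules. Finally, row (a) gives the modules $M^{[1]}$ with $H^2(G,M)\neq0$, so by induction it adds exactly the Frobenius twists of the modules already found.
\end{proof}

\begin{remark}\label{correction}
Up to twists and duals, the list in \cite[Theorem 1]{Ste12} differs from ours in two entries.

For $p=3$ it retains (iii), which is then $L(1,1)\otimes L(0,1)^{[1]}$. By Proposition \ref{rec} and (F3), the second cohomology of this module is $\Ext^1_G(V(0,1),L(0,1))$, which is zero by (F2).

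For $p=2$ it contains $L(1,0)\otimes L(1,0)^{[1]}\otimes L(0,1)^{[2]}=L(3,4)$. This module has non-zero class, so by (F3) it has no cohomology in any degree.

The application to finite groups in \cite[\S3]{Ste12} assumes $p>7$, and so involves neither entry.
\end{remark}

{\footnotesize
\begin{thebibliography}{BNP07}
\bibitem[AJ84]{AJ84} H. H. Andersen and J. C. Jantzen, \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. \textbf{269} (1984), 487--525.
\bibitem[BNP07]{BNP07} C. P. Bendel, D. K. Nakano and C. Pillen, \emph{Second cohomology groups for Frobenius kernels and related structures}, Adv. Math. \textbf{209} (2007), 162--197.
\bibitem[Jan91]{Jan91} J. C. Jantzen, \emph{First cohomology groups for classical Lie algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. \textbf{95}, Birkh\"auser, 1991, 289--315.
\bibitem[Jan03]{Jan03} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
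\bibitem[McN02]{McN02} G. J. McNinch, \emph{The second cohomology of small irreducible modules for simple algebraic groups}, Pacific J. Math. \textbf{204} (2002), 459--472.
\bibitem[Par07]{Par07} A. E. Parker, \emph{Higher extensions between modules for $SL_2$}, Adv. Math. \textbf{209} (2007), 381--405.
\bibitem[PP05]{PP05} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.
\bibitem[Riz14]{Riz14} J. Rizkallah, \emph{On the cohomology of $SL_2$ with coefficients in a simple module}, arXiv:1411.1246.
\bibitem[Ste10]{Ste10} D. I. Stewart, \emph{The second cohomology of simple $SL_2$-modules}, Proc. Amer. Math. Soc. \textbf{138} (2010), 427--434.
\bibitem[Ste12]{Ste12} D. I. Stewart, \emph{The second cohomology of simple $SL_3$-modules}, Comm. Algebra \textbf{40} (2012), 4702--4716. We refer to the version revised after publication, arXiv:0907.4626.
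\bibitem[Wri11]{Wri11} C. B. Wright, \emph{Second cohomology groups for algebraic groups and their Frobenius kernels}, J. Algebra \textbf{330} (2011), 60--75.
\bibitem[Yeh82]{Yeh82} S. el B. Yehia, \emph{Extensions of simple modules for the universal Chevalley groups and its parabolic subgroups}, PhD thesis, University of Warwick, 1982.
\end{thebibliography}}
\end{document}
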